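\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[left=1.0in,right=1.0in,top=1.25in,bottom=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{\indent\sc Theorem}[section]
\newtheorem{lemm}[theo]{\indent\sc Lemma}
\newtheorem{prop}[theo]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{\indent\sc Definition}

\newcommand{\ca}{\mathcal{C}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cq}{\mathscr{C}_{q}(\mathfrak{g}_{2})}
\newcommand{\Irr}{\operatorname{Irr}(\mathcal{C})}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathit{id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Property (T) for quantum $G_{2}$ categories from the braiding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$C^{*}$-tensor category, property (T), braiding, quantum groups}

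\begin{abstract}
We give a short proof of C.~Jones' theorem that the unitary representation
category of $U_{q}(\mathfrak{g}_{2})$ has property (T) for every positive
$q\neq 1$. An explicit spectral gap is read off from the four eigenvalues of the
braiding on the tensor square of the $7$-dimensional representation.
\end{abstract}

\maketitle

\section{Introduction}

Rigid $C^{*}$-tensor categories describe the symmetries of subfactors and of
compact quantum groups, and much of the analytic theory of discrete groups
extends to them. Popa defined property (T) for standard invariants of subfactors
in \cite{Po}, and Popa and Vaes gave an intrinsic definition for categories in
\cite{PV}. The representation theory behind their definition can also be
described through half-braidings \cite{NY} or through the tube algebra
\cite{GJ}.

The first examples not built from property (T) groups came from Arano's work on
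$SU_{q}(2n+1)$ \cite{Ar1}. C.~Jones \cite{J} then proved property (T), for all
positive $q\ne1$, for the category $\Cq$ of finite dimensional type~1 unitary
representations of $U_{q}(\mathfrak{g}_{2})$. He transports the $*$-structure to
Kuperberg's diagram category $(G_{2})_{q}$ \cite{K} and identifies the
admissible characters of the fusion algebra with points of a plane. He then uses
the idempotent formulas of Morrison, Peters and Snyder \cite{MPS}, together with
a Taylor expansion, to isolate the trivial character.

Two later results are closely related. Arano \cite{Ar2} extended the theorem to
all simple Lie algebras of rank at least two, by comparing the unitary dual of
the Drinfeld double with that of the complex Lie group. Vaes and Valvekens
\cite{VV} proved a categorical version of \.{Z}uk's spectral criterion \cite{Z},
and obtained from it an elementary proof for $SU_{q}(3)$.

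In this note we prove Jones' theorem directly in $\Cq$. Let $x$ be the class of
the $7$-dimensional representation $X$ in the fusion algebra, let $\delta$ be
its quantum dimension, and write $[n]=(q^{n}-q^{-n})/(q-q^{-1})$. We show that
\[
(x-[7])(x-\delta)
\]
is a sum of two hermitian squares in the tube algebra. Since $[7]<\delta$ for
$q\neq1$, this gives a spectral gap for $x$, and property (T) follows.

The idea is that a crossing, rotated by a quarter turn, becomes its own inverse.
So if $\sigma$ is the braiding of $X\otimes X$, then for any linear combination
of $\sigma$ and $\sigma^{-1}$ we know both its eigenvalues and those of its
rotation. For the combination $q\sigma-q^{-1}\sigma^{-1}$, these two lists of
four numbers give the identity.

Skein relations, idempotent formulas, the polynomial structure of the fusion
algebra and calculus are therefore not needed, nor is the criterion of
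\cite{VV}. The two squares themselves are the ones Jones uses, and their
positivity is also the basis of his argument. Certifying property (T) by a sum
of squares is an idea of Ozawa \cite{Oz}, extended to tensor categories by Das,
Ghosh and Ghosh \cite{DGG}. It is also well known that the trivalent diagrams in
$\End(X\otimes X)$ can be expressed through the braiding \cite{LZ,Mo}. What
appears to be new is the exact identity, with its explicit gap, and its
derivation from the eigenvalues of $\sigma$.

Section 2 recalls the definitions and the passage from a spectral gap to
property (T). Section 3 contains the proof, and Section 4 some remarks. A sign
in the self-duality of $X$ is checked in a short appendix.

\section{Preliminaries}

\subsection{Rigid $C^{*}$-Tensor Categories}

We follow \cite[Chapter 2]{NT}. Let $\ca$ be a strict rigid $C^{*}$-tensor
category with simple unit $\id$, and let $\Irr$ be a set of representatives of
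its simple objects, containing $\id$. Each $W\in\Irr$ has a dual
$\overline{W}\in\Irr$, with morphisms $R\colon\id\to\overline{W}\otimes W$ and
$\overline{R}\colon\id\to W\otimes\overline{W}$ such that
\[
(R^{*}\otimes1)(1\otimes\overline{R})=1,\qquad
(\overline{R}^{*}\otimes1)(1\otimes R)=1,\qquad
R^{*}R=\overline{R}^{*}\overline{R}=d(W).
\]
The pair $(R,\overline{R})$ is a \emph{standard solution} of the conjugate
equations. The dimension $d$ extends additively to all objects, and is
multiplicative and invariant under duality. The \emph{fusion algebra} has a
basis $(\chi_{Y})_{Y\in\Irr}$, the product given by decomposing tensor products,
and the involution $\chi_{Y}\mapsto\chi_{\overline{Y}}$.

\subsection{The Tube Algebra}

Ocneanu's tube algebra (see \cite[Section 3]{GJ}) is the space
\[
\AC=\bigoplus_{U,V,W\in\Irr}\Mor(W\otimes U,V\otimes W).
\]
For an arbitrary object $W$, a morphism $a\colon W\otimes U\to V\otimes W$
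defines the element
\[
\Psi(a)=\sum_{k}(1\otimes v_{k}^{*})\,a\,(v_{k}\otimes1)\in\AC,
\]
where the $v_{k}$ are any isometries from objects of $\Irr$ into $W$ with
$\sum_{k}v_{k}v_{k}^{*}=1$. For elements
$a\colon W\otimes U\to V\otimes W$ and $b\colon W'\otimes U'\to U\otimes W'$ of
$\AC$, the product and involution are
\begin{equation}\label{tube}
a\cdot b=\Psi\big((a\otimes1)(1\otimes b)\big),\qquad
a^{\#}=(R^{*}\otimes1\otimes1)(1\otimes a^{*}\otimes1)
(1\otimes1\otimes\overline{R}),
\end{equation}
where $(R,\overline{R})$ is a standard solution for $W$. Products whose middle
labels do not match are zero.

The summands with $U=V=\id$ form a copy of the fusion algebra, with
$\chi_{Y}=1_{Y}$. Thus $\Psi$ restricts to a linear map from $\End(W)$ to the
fusion algebra, and \emph{it sends a projection to the class of its range}.

\subsection{Representations and property (T)}

A representation $\pi$ of the fusion algebra is \emph{admissible} if it is
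obtained from a Hilbert space $*$-representation of $\AC$ by restricting to the
range of the projection $\chi_{\id}$. Such a representation satisfies
\begin{equation}\label{adm}
\pi(s^{\#}\cdot s)\geq0\quad\text{for }s\in\Mor(W\otimes\id,V\otimes W),
\qquad\qquad \|\pi(\chi_{Y})\|\leq d(Y).
\end{equation}
The first inequality is immediate, and the second is
\cite[Proposition 4.2]{PV} or \cite[Lemma 4.4]{GJ}. A (normalized)
\emph{cp-multiplier} is a function on $\Irr$ of the form
\[
\varphi(Y)=d(Y)^{-1}\langle\pi(\chi_{Y})\xi,\xi\rangle,
\]
with $\pi$ admissible and $\xi$ a unit vector. These are the notions used in
\cite{J}, and they agree with those of \cite{PV} by \cite[Section 6]{GJ}.

\begin{defi}[\cite{PV}]
The category $\ca$ has \emph{property (T)} if, for sequences of cp-multipliers,
pointwise convergence to $1$ implies uniform convergence on $\Irr$.
\end{defi}

The next lemma is the usual spectral gap argument; compare
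\cite[Lemma 3.3]{VV}.

\begin{lemm}\label{gap}
Let $X\in\Irr$ be self-dual, and suppose that every simple object occurs in a
tensor power of $X$. Put $x=\chi_{X}$ and $\delta=d(X)$. Suppose that
$0\le\beta<\delta$ and that $\pi\big((x-\beta)(x-\delta)\big)\geq0$ for all
admissible $\pi$. Then every cp-multiplier satisfies
\[
\sup_{Y\in\Irr}|1-\varphi(Y)|\leq\frac{2\delta}{\delta-\beta}\,(1-\varphi(X)).
\]
In particular, $\ca$ has property (T).
\end{lemm}

\begin{proof}
Let $\varphi$ be given by $\pi$ and $\xi$. The self-adjoint operator $\pi(x)$
has spectrum in $[-\delta,\beta]\cup\{\delta\}$. Let $\eta$ be a unit vector in
$K=\ker(\pi(x)-\delta)$. Writing $x^{n}=\sum_{Y}N_{Y}\chi_{Y}$ with $N_Y\ge 0$,
we have
\[
\sum_{Y}N_{Y}\langle\pi(\chi_{Y})\eta,\eta\rangle=\delta^{n}
=\sum_{Y}N_{Y}\,d(Y).
\]
Since $\|\pi(\chi_{Y})\|\leq d(Y)$, this forces $\pi(\chi_{Y})\eta=d(Y)\eta$
whenever $N_{Y}>0$. Every $Y$ occurs for some $n$, so the operators
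$T_{Y}=1-\pi(\chi_{Y})/d(Y)$ and $T_{Y}^{*}=T_{\overline{Y}}$ all vanish on $K$.
If $\xi'$ is the component of $\xi$ orthogonal to $K$, it follows that
\[
|1-\varphi(Y)|=|\langle T_{Y}\xi',\xi'\rangle|\leq2\|\xi'\|^{2},\qquad
1-\varphi(X)=\langle T_{X}\xi',\xi'\rangle\geq(1-\beta/\delta)\|\xi'\|^{2}.
\qedhere
\]
\end{proof}

\section{Quantum $G_{2}$ categories}

Fix $q>0$ with $q\neq1$. The quantum integer $[n]$ is positive for $n>0$, and
\begin{equation}\label{qint}
[-n]=-[n],\qquad (q^{k}+q^{-k})[n]=[n+k]+[n-k].
\end{equation}
As in \cite{J}, short roots have squared length $2$, and $\rho$ is the half-sum
of the positive roots. We use three standard facts about the rigid
$C^{*}$-tensor category $\Cq$.

\medskip

\emph{Fusion rules} \cite[Section 2.4]{NT}. These are the same as for the group
$G_{2}$. The $7$-dimensional representation $X$ is self-dual, and
\[
X\otimes X\cong\id\oplus X\oplus V_{14}\oplus V_{27}.
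\]
Since $X$ and $V_{14}$ are the two fundamental representations, every simple
object occurs in a tensor power of $X$. We write $p_{1},p_{7},p_{14},p_{27}$ for
the orthogonal projections onto the four summands, and $\one$ for their sum.

\medskip

\emph{Dimension} \cite[Section 2.4]{NT}. The dimension of $X$ is the sum of
$q^{(2\rho,\mu)}$ over its weights $\mu$:
\[
\delta=d(X)=q^{10}+q^{8}+q^{2}+1+q^{-2}+q^{-8}+q^{-10}=[11]-[7]+[3].
\]

\emph{Braiding} \cite[Section 2]{LR}. The universal $R$-matrix defines a
braiding, which is not unitary. Put $c_{\nu}=(\nu,\nu+2\rho)$. If the simple
module of highest weight $\lambda$ has a multiplicity free tensor square, the
braiding acts on the summand of highest weight $\nu$ by
$\pm q^{c_{\nu}/2-c_{\lambda}}$. The sign is $+$ if the corresponding classical
summand lies in the symmetric square, and $-$ if it lies in the exterior square.
For our four summands $c_{\nu}=0,12,24,28$, and the exterior square is
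$X\oplus V_{14}$. So the braiding of $X\otimes X$ is
\begin{equation}\label{sigma}
\sigma=q^{-12}p_{1}-q^{-6}p_{7}-p_{14}+q^{2}p_{27},
\end{equation}
as recorded in \cite[Example 2.3]{MW}. (Some conventions produce $\sigma^{-1}$,
in which case we take the reverse braiding.)

\medskip

Because $7$ is odd, there is a standard solution for $X$ of the form $(R,R)$;
see Lemma \ref{sign}. Thus
\begin{equation}\label{zigzag}
(R^{*}\otimes1)(1\otimes R)=1,\qquad RR^{*}=\delta p_{1},
\end{equation}
where from now on a tensor factor $1$ means $1_{X}$. The rotation by a quarter
turn is the linear map on $\End(X\otimes X)$ given by
\[
\F(T)=(R^{*}\otimes1\otimes1)(1\otimes T\otimes1)(1\otimes1\otimes R).
\]
We check its familiar properties.

\begin{lemm}\label{rot}
\leavevmode
\begin{enumerate}
\item[(a)] $\F(\one)=\delta p_{1}$ and $\F(p_{1})=\delta^{-1}\one$.
\item[(b)] $\F(\sigma)=\sigma^{-1}$ and $\F(\sigma^{-1})=\sigma$.
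\item[(c)] For each $j\in\{1,7,14,27\}$ there are a simple object $Y$ and
$s_{j}\in\Mor(X\otimes\id,Y\otimes X)\subset\AC$ such that
$\Psi(\F(p_{j}))=s_{j}^{\#}\cdot s_{j}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) We have $\F(\one)=RR^{*}$, and two applications of \eqref{zigzag} give
$\F(RR^{*})=\one$.

(b) The hexagon axiom and naturality of the braiding give
$(1\otimes\sigma)(\sigma\otimes1)(1\otimes R)=R\otimes1$. Hence, by
\eqref{zigzag},
\[
\F(\sigma)=(R^{*}\otimes1\otimes1)(1\otimes1\otimes\sigma^{-1})
(1\otimes R\otimes1)=\sigma^{-1}.
\]
The same argument for the reverse braiding gives $\F(\sigma^{-1})=\sigma$.

(c) Write $p_{j}=vv^{*}$ with $v\colon Y\to X\otimes X$ an isometry, and put
$s_{j}=(v^{*}\otimes1)(1\otimes R)$. By \eqref{zigzag} we have
$(s_{j}^{*}\otimes1)(1_{Y}\otimes R)=v$, so \eqref{tube} gives
$s_{j}^{\#}=(R^{*}\otimes1)(1\otimes v)$. Therefore
$(s_{j}^{\#}\otimes1)(1\otimes s_{j})=\F(vv^{*})$, and we apply $\Psi$.
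\end{proof}

\subsection{Property (T) for $\Cq$}

Let $x=\chi_{X}$.

\begin{prop}\label{sos}
In the tube algebra of $\Cq$,
\[
(1+[5])\,s_{7}^{\#}\cdot s_{7}+(1+[3])\,s_{27}^{\#}\cdot s_{27}
=\frac{[3]}{[7]}\,(x-[7])(x-\delta).
\]
\end{prop}

\begin{proof}
Put $P=(1+[5])p_{7}+(1+[3])p_{27}$, so that the left side is $\Psi(\F(P))$ by
Lemma \ref{rot}(c). Let
\[
A=\frac{q\sigma-q^{-1}\sigma^{-1}}{q-q^{-1}},\qquad\text{so that}\qquad
\F(A)=\frac{q\sigma^{-1}-q^{-1}\sigma}{q-q^{-1}}
\]
by Lemma \ref{rot}(b). Where $\sigma$ acts by $\pm q^{k}$, these operators act
by $\pm[1+k]$ and $\pm[1-k]$ respectively. So \eqref{sigma} gives the
eigenvalues
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & p_{1} & p_{7} & p_{14} & p_{27}\\ \hline
\sigma & q^{-12} & -q^{-6} & -1 & q^{2}\\
A & -[11] & [5] & -1 & [3]\\
\F(A) & [13] & -[7] & -1 & -1
\end{array}
\]
The last two rows say that
\[
P=A+\one+([11]-1)p_{1},\qquad \F(A)=-\one-([7]-1)p_{7}+([13]+1)p_{1}.
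\]
Rotate the first equation using Lemma \ref{rot}(a), and substitute the second:
\[
\F(P)=\frac{[11]-1-\delta}{\delta}\,\one-([7]-1)\,p_{7}+([13]+1+\delta)\,p_{1}.
\]
Put $m=q^{4}+q^{-4}$. From \eqref{qint} and $\delta=[11]-[7]+[3]$ we get
\[
m[3]=[7]-1,\qquad m[7]=[7]+\delta,\qquad (q^{2}+q^{-2})\delta=[13]+1.
\]
In particular $[11]-1-\delta=(m-1)[3]$ and $\delta=(m-1)[7]$. Hence
\begin{equation}\label{FP}
\F(P)=[3]\Big(\frac{1}{[7]}\,\one-m\,p_{7}+\delta\,p_{1}\Big)
=\frac{[3]}{[7]}\Big(\one-([7]+\delta)\,p_{7}+[7]\delta\,p_{1}\Big).
\end{equation}
Finally, $\Psi$ sends $\one$, $p_{7}$, $p_{1}$ to $x^{2}$, $x$, $1$.
\end{proof}

\begin{theo}[Jones \cite{J}]
The category $\Cq$ has property (T) for every $q>0$ with $q\neq1$.
\end{theo}

\begin{proof}
By Proposition \ref{sos} and \eqref{adm}, the element $(x-[7])(x-\delta)$ is
positive in every admissible representation. Moreover
\[
\delta-[7]=(m-2)[7]=(q^{2}-q^{-2})^{2}\,[7]>0.
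\]
So Lemma \ref{gap} applies with $\beta=[7]$.
\end{proof}

\section{Concluding Remarks}

\begin{enumerate}
\item
The proof is quantitative. In every admissible representation the spectrum of
$x$ misses the open interval between $[7]$ and $\delta$, and every cp-multiplier
satisfies
\[
\sup_{Y}|1-\varphi(Y)|\leq
\Big(2+\frac{2}{(q^{2}-q^{-2})^{2}}\Big)(1-\varphi(X)).
\]
As $q\to1$, both $[7]$ and $\delta$ tend to $7$ and the gap closes, in agreement
with the amenability of the classical category.

\medskip

\item
Jones also states the theorem for the diagram category $(G_{2})_{q}$. Our proof
covers this form without a comparison of $*$-structures, since it works in any
rigid $C^{*}$-tensor category that is linearly monoidally equivalent to $\Cq$.
Indeed, the fusion rules and \eqref{sigma} do not involve the $*$-structure. The
images $\cup$ and $\cap$ of $R$ and $R^{*}$ satisfy $\cap=t\,\cup^{*}$ for some
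scalar $t$, and $t>0$ because $\cap\circ\cup=\delta>0$. Then $t^{1/2}\cup$ gives
a standard solution satisfying \eqref{zigzag} with the same $\delta$.

\medskip

\item
The gap has an interpretation in the spirit of \cite{Z,VV}. Lemma \ref{rot}
gives $\F^{2}(P)=P$, so rotating \eqref{FP} shows that $\F(p_{7})$ acts on the
four summands by
\[
1,\qquad -\frac{q^{2}-1+q^{-2}}{m},\qquad \frac{1}{m},\qquad -\frac{1}{[3]\,m}.
\]
The inequality $[7]<\delta$ thus says that the second largest eigenvalue is
below $1/2$, which is \.{Z}uk's threshold. As a check on the computation, the
eigenvalue on $X$ agrees with the value of the triangle in the skein relations
listed in \cite[Section 3]{J}.
\end{enumerate}

\section{APPENDIX: self-duality of $X$}

The following parity argument is familiar from the theory of free orthogonal
quantum groups.

\begin{lemm}\label{sign}
The object $X$ of $\Cq$ has a standard solution of the form $(R,R)$.
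\end{lemm}

\begin{proof}
Take a standard solution $(R,R')$ with $\overline{X}=X$. The space
$\Mor(\id,X\otimes X)$ is one dimensional and $\|R\|=\|R'\|$, so
$R'=\varepsilon R$ with $|\varepsilon|=1$. Write
$R(1)=\sum_{i,j}M_{ij}\,e_{i}\otimes e_{j}$ in an orthonormal basis
$e_{1},\dots,e_{7}$ of $X$, and let $\overline{M}$ be the entrywise conjugate of
$M$. The equation $(R^{*}\otimes1)(1\otimes R')=1$ reads
$\varepsilon\overline{M}M=1$. It implies both $\varepsilon M\overline{M}=1$ and,
by conjugation, $\overline{\varepsilon}M\overline{M}=1$, so $\varepsilon$ is
real. Taking determinants gives $\varepsilon^{7}|\det M|^{2}=1$, and hence
$\varepsilon=1$.
\end{proof}

\end{document}
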